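\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{{\cal R}}
\newcommand{\unit}{({\rm unit})}
\begin{document}

\title{Rank-$n$ logarithmic conformal field theory in AdS$_{d+1}$
black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pole structure of the rank-$n$ finite temperature
logarithmic conformal field theory dual to $n$ coupled scalars on a
general non-extremal static AdS black hole, in any dimension. For
every mass above the Breitenlohner-Freedman bound and all but
countably many momenta, we prove that each quasinormal frequency
carries one Jordan block of size $n$ and is a pole of order exactly
$n$ of the highest retarded Green's function. For a fixed harmonic
and all but countably many masses, degenerate frequencies obey a
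Clebsch-Gordan rule. At every frequency we obtain the number of
blocks and a sharp two-sided bound on the largest, and we show that
pole-skipping lowers the highest pole order by at most one. The
rotating BTZ black hole is classified completely. Without rotation,
its $s$-wave has blocks of sizes $n+1$ and $n-1$. The
$\ln^{n-1}\omega$ law for absorption is shown to hold on all these
static black holes, with explicit universal coefficients.
\end{abstract}
\maketitle

When the masses of several fields in AdS$_{d+1}$ coincide,
logarithmic solutions appear and the dual theory becomes a
logarithmic conformal field theory (LCFT). This happens at rank two
in critical gravity~\cite{crit} and at any rank in polycritical
gravity~\cite{poly}. The mechanism is isolated in a model of $n$
coupled scalars~\cite{BHMPR}, which extends the dipole model
of~\cite{dipole}. Its propagators are mass derivatives of the
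Klein-Gordon propagator~\cite{BHMPR,HPV}.

Less is known at finite temperature. Sachs~\cite{Sachs} related the
logarithmic quasinormal modes of the BTZ black hole to double poles
of a rank-two LCFT. Moon and Myung studied the scalar model on this
black hole at rank three~\cite{MM3} and at rank $n$~\cite{MM}. They
found an $n$-fold pole of the retarded Green's function and a
$\ln^{n-1}\omega$ term in the absorption cross section. Recently Wang
and He~\cite{WH} followed the rank-two BTZ response through the
critical point, and coalescing poles of a single scalar were analyzed
in~\cite{EP}. All these works use exactly solvable backgrounds.

Taking $n-1$ mass derivatives gives an $n$-fold pole if the
Klein-Gordon frequency is simple, moves with the mass, and is not
cancelled by a zero. To our knowledge these conditions have not been
established for a general black hole. The first and the third can
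fail already for BTZ~\cite{GKST,BDV,JJK}.

This Report has two aims. The first is to find the pole structure
without an exact solution. We give a description valid at every
quasinormal frequency (Result 1), make it explicit for generic mass
(Result 2), and prove the $n$-fold pole for generic momentum on every
static black hole of the form (\ref{metric}) below (Result 3). The
second aim is to complete the BTZ results of~\cite{MM}. We list all
exceptions to the $n$-fold pole (Result 4) and show that the
absorption law does not depend on the black hole (Result 5).

We collect the $n$ probe scalars in
$\Phi=\sum_{i=1}^n\Phi_i\eps^{i-1}$ with $\eps^n=0$, and write
$[\eps^s]$ for the coefficient of $\eps^s$. The action
of~\cite{BHMPR} is then
\be
S=-\frac12[\eps^{n-1}]\int d^{d+1}x\sqrt{-g}\,
\big[(\partial\Phi)^2+(m^2+\eps)\Phi^2\big].
\label{action}
\ee
Its equations are $(\nabla^2-m^2)\Phi_i=\Phi_{i-1}$ with $\Phi_0=0$,
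so that $(\nabla^2-m^2)^n\Phi_n=0$. We set
\be
\nu=\sqrt{\nu_0^2+\eps},\qquad \nu_0=\sqrt{m^2+d^2/4}>0,
\ee
and $\Delta=d/2+\nu_0$. The background, with unit AdS radius and
$d\ge2$, is
\be
ds^2=\frac1{z^2}\Big(-N^2f\,dt^2+\frac{dz^2}{f}+d\Sigma^2\Big).
\label{metric}
\ee
Here $d\Sigma^2$ is any $z$-independent Riemannian metric. The
functions $N$ and $f$ are real analytic on $[0,z_h]$, with
$N(0)=f(0)=1$. They are positive, except for a simple zero of $f$ at
the horizon $z_h$. With $F=Nf$, the temperature is
$T=|F'(z_h)|/4\pi$. No field equation is imposed on the metric. The
Schwarzschild-AdS and non-extremal Reissner-Nordstr\"om-AdS solutions
with any horizon geometry are examples. To include the rotating BTZ
black hole, we also allow the shift $d\phi\to d\phi-\Omega(z)dt$
along a Killing direction of $\Sigma$, with $\Omega$ real analytic on
$[0,z_h]$.

Let $Y$ be a harmonic with $-\nabla_\Sigma^2Y=\lambda Y$ and, if
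$\Omega\ne0$, with $\partial_\phi Y=ikY$. For
$\Phi=e^{-i\omega t}Yz^{d/2}\chi(z)$ we obtain
\begin{align}
&(zF\chi')'=V\chi,\label{radial}\\
&V=\frac{\nu^2N}{z}+\lambda zN+V_0-\frac{z(\omega-k\Omega)^2}{F},
\nonumber
\end{align}
where $V_0=d^2(F-N)/4z-dF'/2$ is analytic on $[0,z_h]$. The
parameters $\lambda$ and $k$ may be continued to complex values. The
Wronskian $W(\chi_1,\chi_2)=zF(\chi_1\chi_2'-\chi_1'\chi_2)$ of two
solutions is constant. Put
\be
y=z_h-z,\qquad \tau=\frac{i[\omega-k\Omega(z_h)]}{2\pi T}.
\ee
The Frobenius solutions at the horizon and at the boundary are
\be
H=\frac{y^{-\tau/2}}{\Gamma(1-\tau)}(1+\cdots),\qquad
u_\pm=z^{\pm\nu}(1+\cdots).
\ee
The recursion for the ingoing solution $H$ has denominators
$l(l-\tau)$ with $l=1,2,\dots$. The gamma function cancels the
resulting poles, so $H$ is entire in $\omega,\lambda,k,\nu$. The
solution $u_+$ is holomorphic for ${\rm Re}\,\nu>0$, and
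$W(u_-,u_+)=2\nu$.

If $2\nu_0$ is an integer, $u_-$ may have a simple pole at
$\nu=\nu_0$. Its residue is a solution with exponent $\nu_0$, and so
equals $c\,u_+$ with $c$ a real polynomial in $\omega,\lambda,k$. In
that case we replace $u_-$ by $u_--c\,u_+/(\nu-\nu_0)$, a subtraction
of the kind used in~\cite{JR}. We now define
\be
H=Au_-+Bu_+,\qquad G=\frac{2\nu B}{A}.
\label{AB}
\ee
The subtraction changes $G$ by a contact term and leaves
$A=W(H,u_+)/2\nu$ unchanged. Thus $A$ is holomorphic for
${\rm Re}\,\nu>0$, and $B$ is holomorphic near $\nu_0$. Both are
entire in $\omega,\lambda,k$.

A general solution is $\chi=Ju_-+{\cal O}u_+/2\nu$, where
$J=\sum_iJ_i\eps^{n-i}$ and ${\cal O}=\sum_i{\cal O}_i\eps^{i-1}$.
The symplectic flux of (\ref{action}) for two solutions is
$[\eps^{n-1}]W=\sum_i(J_i\tilde{\cal O}_i-\tilde J_i{\cal O}_i)$, so
$J_i$ is the source of ${\cal O}_i$. The ingoing
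condition~\cite{SS} is ${\cal O}=GJ$. The retarded Green's functions
are therefore
\be
G_{ij}=[\eps^s]\,G,\qquad s=i+j-n-1,
\label{Gij}
\ee
and they vanish for $s<0$. This is the usual mass-derivative rule.
The work lies in controlling $A$ and $B$.

We first show that $A\neq0$ in each of the following regimes, with
$\nu>0$ and the other parameters fixed:
\begin{itemize}
\item[(a)] $\omega=i\kappa$ with $\kappa$ large and positive;
\item[(b)] $\nu$ large;
\item[(c)] $\lambda$ large and positive.
\end{itemize}
For a solution $\chi$, let $Q={\rm Re}(zF\bar\chi\chi')$. Then
\be
Q'=zF|\chi'|^2+{\rm Re}V\,|\chi|^2,
\label{Q}
\ee
and $Q(0)=0$ for $\chi=u_+$. In case (a) we have
${\rm Re}V\ge\nu^2N/z+\kappa^2z/2F-{\rm const}$. This is positive for
large $\kappa$, by the inequality of arithmetic and geometric means.
Since ${\rm Re}\,\tau<0$, the solution $H$ is non-zero and its $Q$
vanishes at the horizon. By (\ref{Q}) it is not a multiple of $u_+$.

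In cases (b) and (c), let $\Lambda$ stand for $\nu^2$ and $\lambda$
respectively. For large $\Lambda$, the bounded terms of $V$ are
dominated by $\nu^2N/z$ in (b) and by $\nu^2N/z+\lambda zN/2$ in (c).
Hence ${\rm Re}V\ge z(C_1\Lambda-C_2/y)$, with $C_1,C_2>0$
independent of $\Lambda$. For fixed $w>C_2/C_1$, it follows that
$u_+$ has $Q>0$ at $y=w/\Lambda$. Now write (\ref{radial}) in the
variable $w=\Lambda y$. Its coefficients are analytic in $1/\Lambda$,
and the limiting equation is
\be
\partial_w(w\partial_w\chi)=\Big(C_3+\frac{\tau^2}{4w}\Big)\chi,
\qquad C_3>0 .
\ee
Frobenius solutions depend analytically on parameters. So
$\Lambda^{-\tau/2}H$ converges, together with its $w$-derivative, to
a non-zero multiple of $I_{-\tau}(2\sqrt{C_3w})$. This Bessel
function grows exponentially with $w$, that is, towards smaller $z$.
Taking $w$ large and then $\Lambda$ large, we find that $H$ has $Q<0$
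at $y=w/\Lambda$. Again $H$ and $u_+$ are independent, and $A\ne0$.

We can now describe the modes. A generalized quasinormal mode of
frequency $\omega_0$ is a solution
\be
\Phi=e^{-i\omega_0t}\,Yz^{d/2}\sum_{l=0}^{D}t^l\chi_l(z)
\label{gen}
\ee
which is smooth on the future horizon and has $\chi_l\to0$ as
$z\to0$ (compare~\cite{Warnick}). The operator $i\partial_t$ acts on
these solutions. A Jordan block of size $L$ contains a mode with time
dependence $t^{L-1}e^{-i\omega_0t}$.

Put $x=\omega-\omega_0$. Let $\cR$ be the ring of convergent power
series in $x$ and $\eps$, taken modulo $\eps^n$. A unit is a series
with non-zero constant term. By (a), $A$ does not vanish identically
at $\eps=0$, so it is invertible in $\cR[1/x]$. We claim that the
space of generalized modes is
\be
M=\cR/A\cR,\qquad i\partial_t=\omega_0+x .
\label{M}
\ee
The link between Jordan chains and poles is classical~\cite{GS}. We
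give a direct proof, because the Matsubara frequencies need care.

Ignore the horizon at first. The top coefficient $\chi_D$ solves
(\ref{radial}) at $\omega_0$, so it is a combination of $u_\pm$ with
coefficients polynomial in $\eps$. The lowest power of $\eps$
multiplying $u_-$ would grow as $z^{-\nu_0}$, so $u_-$ is absent. By
induction on $D$, the decaying solutions (\ref{gen}) are exactly
\be
\Phi_P=Yz^{d/2}\,\mathop{\rm Res}_{x=0}\big(Pe^{-i\omega t}u_+\big),
\quad P\in\cR[1/x]/\cR ,
\ee
with $P$ unique. Multiplying $P$ by $x$ applies
$i\partial_t-\omega_0$, and multiplying by $\eps$ shifts the
components $\Phi_i$. Both operations preserve smoothness. In ingoing
coordinates with advanced time $v$, the factor $e^{-i\omega t}$
becomes $e^{-i\omega v}y^{\tau/2}$ times a non-vanishing analytic
function. Any residue built from $e^{-i\omega t}H$ is thus smooth. We
show that $\Phi_P$ is smooth if and only if $PA\in\cR$.

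Suppose that $\tau$ is not a positive integer at $\omega_0$. Then
$H\neq0$, and by Frobenius theory it spans the smooth solutions at
$x=\eps=0$. Complete it to a holomorphic basis $H,K$ with $W(H,K)=1$,
so that $u_+=\alpha H+2\nu AK$. If $PA\in\cR$, then $\Phi_P$ is
smooth. Otherwise a monomial in $x$ and $\eps$ reduces the principal
part of $PA$ to a non-zero multiple of $\eps^{n-1}/x$. Smoothness of
$\Phi_P$ would then make $K$ smooth at $x=\eps=0$, which is false.

Suppose next that $\tau=l\ge1$ is an integer at $\omega_0$. The
outgoing solution $H_o=y^{\tau/2}(1+\cdots)$ is holomorphic there. At
$x=0$ the first $l$ terms of $H$ vanish, so $H=g(\eps)H_o$ for some
holomorphic $g$. Hence $K=(H-gH_o)/x$ is holomorphic, and
\be
W(K,H_o)=-\frac{4\pi Tz_h\,\tau}{x\,\Gamma(1-\tau)}
\ee
is a unit. In the basis $K,H_o$ we have
\be
H=xK+gH_o,\qquad u_+=\alpha K+\beta H_o .
\label{mats}
\ee
It follows that $A=\unit(x\beta-g\alpha)$ and
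\be
u_+=\frac{\alpha}{x}H+\unit\frac{A}{x}H_o .
\ee
The first term contributes smoothly to $\Phi_P$. In ingoing
coordinates the second carries the factor $y^\tau$. If $PA/x$ has at
most a simple pole, the residue is $y^l$ times an analytic function,
which is smooth. Otherwise a monomial reduces $PA/x$ to a non-zero
multiple of $\eps^{n-1}/x^2$ plus a simple pole. The residue then
contains $y^l\ln y$ and is not smooth. In both cases the modes form
$A^{-1}\cR/\cR$, which proves (\ref{M}).

Let $\omega_0$ be a zero of $A$ at $\eps=0$, and define
\be
\mu={\rm ord}_x\,A|_{\eps=0},\qquad p={\rm ord}_\eps\,A|_{x=0}.
\ee
These orders are finite by (a) and (b), and $\mu$ is the multiplicity
of the Klein-Gordon frequency. Weierstrass preparation gives
$A=\unit\prod_{a=1}^\mu[x-x_a(\eps)]$, where the $x_a$ are Puiseux
series. Their orders in $\eps$ add up to $p$. Let $\theta$ be the
least of these orders, so that the fastest branch moves as
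$\eps^\theta$ when the mass is changed.

The monomials $x^a\eps^b$ with $a<\mu$ and $b<n$ are a basis of $M$.
The number of Jordan blocks is $\dim M/xM=\min(n,p)$. The size $L$ of
the largest block is the least integer with $x^L/A\in\cR$. Evaluating
the relation $x^L=\alpha A+\beta\eps^n$ on the fastest branch gives
$L\theta\ge n$. In the other direction,
\be
\frac1{\prod_a(x-x_a)}=\sum_{l\ge0}
\frac{h_l(x_1,\dots,x_\mu)}{x^{\mu+l}},
\ee
where the complete symmetric polynomial $h_l$ is $O(\eps^{l\theta})$.
Only the terms with $l\theta\le n-1$ survive modulo $\eps^n$.

By (\ref{AB}) and (\ref{Gij}), the highest pole order among the
$G_{ij}$ is the least power of $x$ that annihilates $BM$. The ideal
$(A,B)$ is generated by the components of $H$ in a holomorphic basis,
and it does not depend on the basis. If $\tau$ is not a positive
integer, it is the whole ring. Otherwise it is $(x,g)$, by
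(\ref{mats}). In every case $xM\subset BM\subset M$. Moreover $BM=M$
unless $A$ and $B$ vanish together, which is the pole-skipping
condition of~\cite{BDV}. We have proved the following.

\emph{Result 1. At every quasinormal frequency, the generalized modes
form a space of dimension $n\mu$ with $\min(n,p)$ Jordan blocks. The
size of the largest block satisfies
\be
\frac n\theta\le L\le\mu+\frac{n-1}{\theta}.
\label{bound}
\ee
The highest pole order among the $G_{ij}$ is $L$, except at a
pole-skipping point, where it is $L$ or $L-1$.}

For example, $\mu=1$ gives $\theta=p$ and $L=\lceil n/p\rceil$. At an
exceptional point with $p=1$ there is a single block of size $n\mu$.
The pole order always grows linearly with the rank, so no quasinormal
frequency is invisible in the boundary theory at all ranks.

We next fix the harmonic and vary the mass. Consider the curve $A=0$
in the $(\omega,\nu)$ plane with ${\rm Re}\,\nu>0$. By (b), $\omega$
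is not constant on any irreducible component. By (a), a component
with constant $\nu$ contains no real $\nu$, and we discard it. On
the remaining components, consider the points where the reduced curve
is singular, where its tangent is parallel to an axis, or where
$\tau$ is a positive integer. They form a discrete set, and so
involve only countably many masses. At any other point $B\neq0$ and
\be
A=\unit\,[x-x_1(\eps)]^\mu,\qquad x_1'(0)\ne0 .
\ee
The leading term of $[\eps^s]G$ is then a non-zero multiple of
$\binom{\mu+s-1}{s}x_1'(0)^s\,x^{-\mu-s}$. In the coordinates
$X_1=x-x_1(\eps)$ and $X_2=x_1(\eps)$, Eq.~(\ref{M}) becomes
\be
M=\mathbb C[X_1]/(X_1^\mu)\otimes\mathbb C[X_2]/(X_2^n),
\ee
with $x=X_1+X_2$. Thus $x$ acts as the raising operator on the tensor
product of the $sl_2$ representations of dimensions $\mu$ and $n$.

\emph{Result 2. Fix the black hole and the harmonic. There is a
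countable set of masses, independent of $n$, outside which every
quasinormal frequency has Jordan blocks of sizes
\be
n+\mu-1,\quad n+\mu-3,\quad\dots,\quad |n-\mu|+1,
\label{CG}
\ee
and $G_{ij}$ has a pole of order exactly $\mu+s$ for $s\ge0$.}

If $\Sigma$ is compact, there are countably many harmonics, and one
countable set serves for all of them.

We now take the black hole static, fix any $\nu_0>0$, and vary
$\lambda$. The idea is to continue each mode to imaginary frequency,
where the problem is self-adjoint. Let $C$ be an irreducible
component of the curve $A=0$ in the $(\omega,\lambda)$ plane
$\mathbb C^2$. By (c), $C$ is not a line of constant $\omega$. We
claim that it contains a point with $\omega=i\kappa$ and $\kappa>0$.

The argument is the one behind the theorem of Julia, Lelong and Tsuji
on implicit functions; see~\cite{Er}, and~\cite{EG} for its use in
eigenvalue problems. We need two standard facts~\cite{Hor}. First,
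$C$ is the zero set of an entire function, so $\mathbb C^2\setminus
C$ is a domain of holomorphy. Second, by Hartogs' theorem, let
$R(\omega)$ be the radius of the largest disc
$\{\omega\}\times\{|\lambda-\lambda_0|<R\}$ in such a domain; then
$-\ln R$ is subharmonic where $R>0$, the value $-\infty$ being
allowed.

Choose $\lambda_0$ so that the line $\lambda=\lambda_0$ is not $C$.
Then $R>0$ outside a discrete set of $\omega$, whose complement is
connected. If the claim were false, $-\ln R$ would equal $-\infty$ on
the positive imaginary axis. A subharmonic function on a connected
open set which equals $-\infty$ on a segment is identically
$-\infty$. So $C$ would lie over a discrete set of frequencies, and
$\omega$ would be constant on it. This contradiction proves the
claim.

At such a point $\tau<0$, so $H$ is non-zero and decays at the
horizon. Hence $H=Bu_+$ with $B\neq0$. Integration by parts gives
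\be
\int_0^{z_h}\big(zF|u_+'|^2+V|u_+|^2\big)dz=0 .
\ee
The imaginary part shows that $\lambda$ is real, and therefore $u_+$
is real. Let a dot denote the derivative with respect to $\eps$ or
$\omega$. From (\ref{radial}),
\be
W(H,\dot u_+)'=-W(\dot H,u_+)'=\dot VHu_+ .
\ee
The first Wronskian vanishes at the boundary and the second at the
horizon, because $H=Bu_+$ decays as a positive power at both ends.
Their sum is $2\nu\dot A$, so
\begin{align}
2\nu\,\partial_\eps A&=B\int_0^{z_h}\frac Nz\,u_+^2\,dz\ne0,\\
2\nu\,\partial_\omega A&=-2i\kappa B\int_0^{z_h}\frac zF\,u_+^2\,dz\ne0.
\end{align}
The entire function $B\,\partial_\eps A\,\partial_\omega A$ thus does
not vanish identically on $C$, and its zeros on $C$ are discrete.
Since the components are locally finite, its zeros on the whole curve
are discrete. At every other point of the curve $\mu=p=1$ and
$B\neq0$. The computation that gave (\ref{CG}) now yields our main
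result.

\emph{Result 3. Fix a static black hole (\ref{metric}) in any
dimension and any mass with $\nu_0>0$. There is a countable set of
$\lambda$, independent of $n$, outside which every quasinormal
frequency carries exactly one Jordan block, of size $n$. At each of
these frequencies $G_{ij}$ has a pole of order exactly $i+j-n$ for
$i+j>n$. In particular, $G_{nn}$ has an $n$-fold pole.}

For a black brane $\lambda$ is the squared momentum, so the statement
covers all overtones at all but countably many values of $|\vec k|$.
For a toroidal horizon it covers all non-zero momenta at once, for
all but countably many sizes of the torus.

Exceptional momenta do exist, and for the BTZ black hole we can list
them. Here $d=2$, $N=1$, $\lambda=k^2$ and
\be
f=(1-r_+^2z^2)(1-r_-^2z^2),\qquad\Omega=r_+r_-z^2,
\ee
with $r_+>r_-\ge0$. Define $T_{L,R}=(r_+\mp r_-)/2\pi$ and
\be
h=\frac{1+\nu}2,\qquad q_{L,R}=\frac{i(\omega\mp k)}{4\pi T_{L,R}},
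\ee
so that $\tau=q_L+q_R$. With $\zeta=(1-r_+^2z^2)/(1-r_-^2z^2)$, the
function $zH$ equals, up to a non-vanishing normalization~\cite{BSS},
\be
\frac{\zeta^{-\tau/2}(1-\zeta)^h}{\Gamma(1-\tau)}\,
{}_2F_1(h-q_L,h-q_R;1-\tau;\zeta).
\ee
The connection formula at $\zeta=1$ gives the known expressions
\begin{align}
A&=\frac{\unit}{\Gamma(h-q_L)\Gamma(h-q_R)},\label{Abtz}\\
G&=-\frac{2\pi(4\pi^2T_LT_R)^\nu}{\Gamma(\nu)^2\sin\pi\nu}
\prod_{a=L,R}\frac{\Gamma(h-q_a)}{\Gamma(1-h-q_a)} .\label{Gbtz}
\end{align}
For integer $\Delta$, a contact term cancels the pole of (\ref{Gbtz})
at $\nu_0$. It changes the other Laurent coefficients only by
polynomials in $\omega$.

Let $h_0=\Delta/2$ and $\mathbb N_0=\{0,1,\dots\}$. The left tower
consists of the frequencies $\omega_0=k-4\pi iT_L(h_0+l)$ with
$l\in\mathbb N_0$. At such a frequency
\be
q_R=\frac{ik}{2\pi T_R}+\frac{T_L}{T_R}(h_0+l).
\label{qR}
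\ee
The right tower follows by exchanging $L$ with $R$ and $k$ with $-k$.
We use the local coordinates $\delta=h-h_0$ and $X=ix/4\pi$. If
$q_a\in h_0+\mathbb N_0$, the product in (\ref{Gbtz}) has a factor
$(\delta-X/T_a)^{-1}$. If $q_a\in1-h_0+\mathbb N_0$, it has a factor
$\delta+X/T_a$. The number of factors of the first kind is $\mu$. Let
$\mu'$ be the number of the second kind. Set $\iota=1$ for integer
$\Delta$ and $\iota=0$ otherwise. Then
\be
G=\unit\,\frac{X^{\mu'-\mu}}{\delta^{\iota}}\,
\frac{\prod^{\mu'}(1+T_a\delta/X)}{\prod^{\mu}(1-T_a\delta/X)} .
\ee
Since $T_a>0$ and $\mu\ge1$, all Taylor coefficients of the last
ratio in $\delta/X$ are strictly positive. No cancellation can occur,
and the non-constant terms of the unit give less singular
contributions. Hence $[\delta^s]G$ has a pole of order exactly
$s+\mu-\mu'+\iota$.

Because $\eps=4\nu_0\delta+4\delta^2$, the coefficient $[\eps^s]G$ is
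a non-zero multiple of $[\delta^s]G$ plus lower coefficients, and it
has the same order. The left sector has a factor of the second kind
exactly when $\Delta$ is an integer. So $\mu'-\iota$ equals $1$ if
$q_R\in1-h_0+\mathbb N_0$, and $0$ otherwise.

For the bulk modes, (\ref{Abtz}) gives $p=\mu$. If $\mu=1$, there is
one block of size $n$. If $\mu=2$, the same expansion applied to
$1/A$ gives $L=n+1$. By Result 1 the other block has size $n-1$, and
it is absent for $n=1$.

\emph{Result 4. On the rotating BTZ black hole, for all $n$, all
$\Delta>1$ and all complex $k$, the structure at a frequency of the
left tower is fixed by (\ref{qR}) as follows.}
\begin{center}
\begin{tabular}{cc|cc}
\hline
$q_R-h_0$ & $q_R+h_0-1$ & Jordan & pole order\\
in $\mathbb N_0$ & in $\mathbb N_0$ & blocks & of $G_{ij}$, $s\ge0$\\
\hline
no & no & $n$ & $s+1$\\
no & yes & $n$ & $s$\\
yes & no & $n+1,\ n-1$ & $s+2$\\
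yes & yes & $n+1,\ n-1$ & $s+1$\\
\hline
\end{tabular}
\end{center}

The entries with $s=0$ reproduce the Klein-Gordon results
of~\cite{GKST,BDV,JJK}. The first row applies to all real $k\ne0$ and
agrees with~\cite{MM}, where the pole was counted in $\omega-k$ at
fixed $\omega+k$. The time dependence of a harmonic, however, is
governed by the poles in $\omega$ at fixed $k$. For the $s$-wave
without rotation, $q_R=h_0+l$. Every overtone then falls in the third
row if $\Delta$ is not an integer, and $G_{nn}$ has a pole of order
$n+1$. For integer $\Delta$, which includes the massless field, it
falls in the fourth row. The boundary pole has order $n$, although
the bulk contains a mode proportional to $t^ne^{-i\omega_0t}$. In the
second row, a pole skipped by the Klein-Gordon correlator reappears
in all its logarithmic partners.

The table also shows that the general statements are sharp. Both ends
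of (\ref{bound}) are attained, pole-skipping does lower the order,
and the exceptional set of Result 3 can be countably infinite.

We turn to absorption by a static black hole, at fixed real
$\lambda$. The cross sections $\sigma^{ij}_{\rm abs}$ are
proportional to ${\rm Im}\,G_{ij}/\omega$, with a common
constant~\cite{Gubser,MM}. In the coordinate $\xi=\int_0^zdz/F$, the
function $\psi=z^{1/2}u_+$ obeys
\be
-\partial_\xi^2\psi+\Big[\frac{\nu^2-1/4}{\xi^2}+U(\xi)\Big]\psi
=\omega^2\psi ,
\ee
with $U=O(1/\xi)$ at $\xi=0$ and $U=O(1/\xi^2)$ at infinity. At large
$\xi$ it tends to $a_+e^{i\omega\xi}+a_-e^{-i\omega\xi}$. Normalize
$z^{1/2}H$ to $e^{i\omega\xi}$ there, so that
$2\nu A=-2i\omega a_-$. For real $\nu$ and $\omega>0$, constancy of
$W(\bar H,H)$ gives
\be
{\rm Im}\,G=\frac{\omega}{|A|^2}=\frac{\nu^2}{\omega\,a_+a_-}
\equiv\rho(\nu).
\ee
The last expression continues analytically in $\nu$, and
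${\rm Im}\,G_{ij}=[\eps^s]\rho$.

We estimate $\rho$ by the Volterra method of scattering
theory~\cite{Newton}, for $\nu$ in a small complex disc around
$\nu_0$. Put $b(\xi)=\xi/(1+\omega\xi)$. For $U=0$ the solution is
$\psi_0=\Gamma(1+\nu)(2/\omega)^\nu\sqrt\xi J_\nu(\omega\xi)$. It is
bounded by a constant times $b^{1/2+{\rm Re}\,\nu}$. The Volterra
kernel, for $\xi'<\xi$, is bounded by a constant times
$b(\xi)^{1/2+{\rm Re}\,\nu}b(\xi')^{1/2-{\rm Re}\,\nu}$. Since
$\int_0^\infty b|U|d\xi=O(\omega^{-1}\ln\omega)$, iteration gives
$|\psi-\psi_0|=O(\omega^{-1}\ln\omega)\,b^{1/2+{\rm Re}\,\nu}$. The
amplitudes $a_\pm$ therefore agree with those of $\psi_0$ up to this
relative error. Uniformly in the disc,
\be
\rho=\frac{2\pi}{\Gamma(\nu)^2}\Big(\frac\omega2\Big)^{2\nu}
\Big[1+O\Big(\frac{\ln\omega}{\omega}\Big)\Big].
\ee
By Cauchy's estimates, every Taylor coefficient of the error term
obeys the same bound. It remains to write $[\eps^s]$ as a residue and
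to substitute $\eps=\eta(2\nu_0+\eta)$, where $\eta=\nu-\nu_0$.

\emph{Result 5. For every static black hole (\ref{metric}) and every
$s\ge0$, as $\omega\to\infty$,
\begin{align}
\frac{\sigma_{\rm abs}^{ij}}{\sigma_{\rm abs}^{1n}}
&=\sum_{l=0}^sa_{sl}\ln^l\frac\omega2
+O\Big(\frac{\ln^{s+1}\omega}{\omega}\Big),\\
a_{sl}&=\frac{2^l}{l!}\,[\eta^{s-l}]\,
\frac{2(\nu_0+\eta)\,\Gamma(\nu_0)^2}
{(2\nu_0+\eta)^{s+1}\,\Gamma(\nu_0+\eta)^2}.
\end{align}}

The coefficients depend only on $\nu_0$, and the leading one is
$a_{ss}=1/(s!\,\nu_0^s)$. For $s=n-1$ this extends the
$\ln^{n-1}\omega$ law of~\cite{MM} from a massless field on BTZ to
all masses, dimensions and metrics considered here. The numerical
constants of~\cite{MM} refer to a different basis of logarithmic
partners. A triangular change of basis alters the $a_{sl}$, but not
the pole orders in Results 2--4.

To summarize, the quasinormal modes of the rank-$n$ model are
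described by the finite-dimensional algebra (\ref{M}), and this
description requires no exact solution. It proves the $n$-fold pole
on all static black holes (\ref{metric}) for generic momentum, gives
the rule (\ref{CG}) for generic mass, and identifies every exception
on the BTZ black hole. For a spherical horizon, Results 1, 2 and 5
apply to each harmonic, but Result 3 does not decide whether a given
discrete $\lambda$ is exceptional. Extremal horizons, the case
$\nu_0=0$ and the Kerr-AdS geometry are not covered.

\end{document}
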